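\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tu}{Tutte}
\newcommand{\LLT}{\operatorname{LLT}^{\operatorname{cospin}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
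\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sh}{\boldsymbol{\sigma}}
\newcommand{\la}{\lambda}

\title{Character varieties, LLT cumulants and lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polynomials of Hausel, Letellier and Rodriguez Villegas are defined by the plethystic logarithm of a sum of products of Macdonald polynomials. Conjecturally, they are the mixed Hodge polynomials of character varieties. We give a cancellation-free formula for them, in both variables and in every rank, for the sphere with two arbitrary punctures and any number of hook punctures, at least one of which is simple. The formula counts systems of closed lattice paths together with a parking function on their crossing graph.

When all the hook punctures are simple, it becomes a sum of Tutte polynomials, and also a sum of cumulants of products of two LLT polynomials. The proof realizes the Macdonald operators as traces on the polynomial representation of the affine Hecke algebra. We also answer in the negative a question of Dołęga and Kowalski on graph models for Schur coefficients.
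\end{abstract}

\maketitle

\section{Introduction}

In 2011, Hausel, Letellier and Rodriguez Villegas~\cite{HLRV1} used Macdonald polynomials to attach a function $\HH(q,t)$ to a punctured surface with a partition of $n$ at each puncture. They conjectured that it is the mixed Hodge polynomial of the corresponding generic $GL_n$-character variety. They proved that one specialization gives the $E$-polynomial, and that another gives the Kac polynomial of a quiver~\cite{HLRV2}. Mellit later showed that $\HH(q,t)$ is a polynomial~\cite{Mel1} and that a third specialization gives the Betti numbers~\cite{Mel2}. The definition involves a logarithm and many denominators, and it gives no hint of what the coefficients count.

In one variable, the answer is often given by graphs. Gunnells, Letellier and Rodriguez Villegas~\cite{GLRV} wrote certain Kac polynomials as sums of the evaluations $\Tu_G(1,q)$ of the Tutte polynomial; see also~\cite{AMRV}. Dołęga~\cite{Dol} found the same evaluations in the monomial expansion of Macdonald cumulants. Dołęga and Kowalski~\cite{DK} pointed to this coincidence as a motivation for their LLT cumulants, and Haglund and Tewari~\cite{HT} recently related Macdonald cumulants to Theta operators at $t=1$. In two variables, the closest result is the formula of Carlsson and Mellit~\cite{CM} for powers of $\nabla$ applied to the Cauchy kernel, extended to rational slopes by Kim and Oh~\cite{KO}.

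\vspace{8pt}

In this paper we show that the graphs persist in the full two-variable polynomial. We consider the sphere with two punctures of arbitrary types $\mu,\nu\vdash n$ and any number of \emph{hook} punctures. These include the \emph{simple} punctures, of type $(n-1,1)$, at which the monodromy is a multiple of a pseudo-reflection. Our main result, Theorem~\ref{thm:main}, states that if at least one hook puncture is simple, then
\[
\HH(q,t)=\sum_{\Pi}q^{\lev(\Pi)}\,t^{\hgt(\Pi)},
\]
where $\Pi$ runs over an explicit finite set of systems of marked lattice paths. The rank and the number of punctures are unrestricted. We know of no earlier cancellation-free formula in both variables for this family. It does not cover three or more arbitrary punctures, see Problem~\ref{prob}.

The formula and its proof have the following consequences.
\begin{itemize}
\item For simple punctures, $\HH(q,t)$ is a sum of the terms $t^{h}\Tu_G(1,q)$, where $G$ records the crossings of the paths (Corollary~\ref{cor:tutte}). In particular, the Betti numbers of these character varieties count marked paths.
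\item The same polynomial is a sum of cumulants, in the sense of~\cite{DK}, of products of two vertical-strip LLT polynomials (Theorem~\ref{thm:LLT}).
\item The two-variable polynomial is invariant under middle convolution (Corollary~\ref{cor:mc}).
\end{itemize}
It is natural to hope that Schur coefficients of LLT polynomials are also governed by graphs, and this was posed as a problem in~\cite[Section 4]{DK}. We show in Proposition~\ref{prop:no} that they are not.

The main step is Theorem~\ref{thm:trace}, which identifies the expectations of Macdonald operators with traces on a module over the Hecke algebra. Its proof uses a parabolic form of the Cauchy identity for nonsymmetric Hall--Littlewood polynomials of Blasiak, Haiman, Morse, Pun and Seelinger~\cite{BHMPS}. For a single operator, identities of this kind are known in the study of periodic Schur and Hall--Littlewood processes~\cite{IMS,HW}. To take the logarithm, we combine a rotation in the style of Knop and Sahi~\cite{KS} with the burning algorithm of Dhar~\cite{Dhar}. The resulting decomposition is in the spirit of Engel and Reineke~\cite{ER}.

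The paper is organized as follows. Section~\ref{sec:def} contains the definitions and the statement of the main theorem, which is proved in Section~\ref{sec:trace}. In Section~\ref{sec:cum} we derive the expansions in Tutte polynomials and in LLT cumulants. Section~\ref{sec:end} contains the counterexample and two questions.

\section{The logarithm of the partition function and parking systems}\label{sec:def}

\subsection{Macdonald polynomials and punctures}

We use plethystic notation. We write $\Exp[X]=\sum_n h_n[X]$, and $\Log$ for the inverse of $\Exp$. Let $\tilde H_\la$ be the modified Macdonald polynomials, and put
\[
M=(1-q)(1-t),\quad B_\la=\sum_{(i,j)\in\la}q^{j-1}t^{i-1},\quad
w_\la=\prod_{\square\in\la}(q^{a}-t^{l+1})(q^{a+1}-t^{l}),
\]
where $a$ and $l$ are the arm and the leg of $\square$. We need two classical identities (see~\cite[Chapter VI]{Mac} and~\cite{HLRV1}):
\begin{equation}\label{eq:classical}
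\sum_\la\frac{\tilde H_\la[X]\tilde H_\la[Y]}{w_\la}=\Exp\Big[-\frac{XY}{M}\Big],
\qquad \tilde H_\la[1-v]=\Exp[-vB_\la].
\end{equation}
The generating series of~\cite{HLRV1} for the sphere with $g$ punctures is
\[
\HH[X_1,\dots,X_g]=-M\,\Log\sum_\la\frac{\tilde H_\la[X_1]\cdots\tilde H_\la[X_g]}{w_\la}.
\]
Our variables $q,t$ are $z^2,w^2$ in~\cite{HLRV1}. The series is symmetric in $q$ and $t$. A puncture with eigenvalue multiplicities $\mu$ corresponds to the Hall pairing with $h_\mu$.

\begin{definition}
Let $\mu=(\mu_1,\dots,\mu_\ell)$ and $\nu=(\nu_1,\dots,\nu_{\ell'})$ be weak compositions of $n\geq1$. Let $\kk=(k_1,\dots,k_r)$ be a sequence of positive integers, and put $m=k_1+\dots+k_r$. With $g=r+2$, we set
\[
\HH_{\mu,\nu,\kk}(q,t)=\big\langle \HH,\ h_\mu\otimes h_\nu\otimes h_{n-k_1}e_{k_1}\otimes\dots\otimes h_{n-k_r}e_{k_r}\big\rangle .
\]
We call the last $r$ punctures \emph{hook} punctures, and we call such a puncture \emph{simple} if $k_i=1$.
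\end{definition}

For $\kk=(1^m)$, this is the polynomial attached in~\cite{HLRV1} to the types $\mu,\nu$ and $m$ copies of $(n-1,1)$. For $1<k<n$, the function $h_{n-k}e_k$ is a sum of two hook Schur functions, and Schur functions correspond to monodromies with Jordan blocks~\cite{Let}. For $k=n$ one obtains the eigenvalue of $\nabla$, which accounts for irregular singularities~\cite{HMW}.

\subsection{Paths and parking systems}

Put $N=\ell+\ell'$. A \emph{path} is a sequence $p=(p_0,\dots,p_N)$ of nonnegative integers such that $p_N=p_0$ and
\[
p_s-p_{s-1}\in\{0,1\}\ \text{ for } s\le \ell,\qquad p_s-p_{s-1}\in\{0,-1\}\ \text{ for } s>\ell .
\]
We call $p_0$ the \emph{height} of $p$, and we say that $p$ \emph{moves} at time $s$ if $p_s\ne p_{s-1}$. The weight $\wt(p)$ is the product of $t^{p_0}$, of $x_s$ for each move at a time $s\le\ell$, and of $y_s$ for each move at a time $\ell+s$.

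A \emph{colored path} is a path with a color in $\{1,\dots,r\}$. We order colored paths by increasing color, and within one color in decreasing lexicographic order. If $p$ precedes $p'$, their \emph{crossing number} is
\[
e(p,p')=e(p',p)=\#\{s:\ p'_{s-1}=p_{s-1}+1,\ p'_s=p_s\}.
\]
We also put $e(p,p)=0$. The paths are closed, and $p'_s-p_s$ changes by at most one at each step. So if $p$ is drawn slightly above $p'$ wherever they coincide, then the two paths cross exactly $2e(p,p')$ times. For a multiset $P$ of colored paths, $e(P)$ is the sum of the crossing numbers of all pairs in $P$, and $e(p,P)=\sum_{p'\in P}e(p,p')$.

A \emph{marked path} is a pair $(p,c)$, where $p$ is a colored path and $c\ge1$ is an integer. Marks are ignored when we compute crossing numbers.

\begin{definition}\label{def:parking}
A \emph{parking system} $\Pi$ consists of a path $\rho$ of color $r$ and height $0$, called the \emph{root}, and of a finite set of marked paths of colors less than $r$. We require that this set can be listed as $(p^1,c_1),(p^2,c_2),\dots$ so that
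\[
c_j\le e(p^j,\rho)+\sum_{i<j}e(p^j,p^i)\qquad\text{for every } j .
\]
The same colored path may occur several times, with different marks. We put
\[
\lev(\Pi)=e(\Pi)-\sum_j c_j,\qquad \hgt(\Pi)=\sum_j p^j_0 .
\]
Counting the root as one of the paths, we say that $\Pi$ has \emph{type} $(\mu,\nu,\kk)$ if $k_i$ paths have color $i$, $\mu_s$ paths move at time $s$, and $\nu_s$ paths move at time $\ell+s$.
\end{definition}

The level is nonnegative by definition. Every path of $\Pi$ is linked to the root by a chain of crossings, so there are finitely many parking systems of each type.

\begin{theorem}\label{thm:main}
Suppose that $k_r=1$. Then
\[
\HH_{\mu,\nu,\kk}(q,t)=\sum_{\Pi}q^{\lev(\Pi)}\,t^{\hgt(\Pi)},
\]
where the sum runs over all parking systems of type $(\mu,\nu,\kk)$.
\end{theorem}

\begin{example}
Let $\mu=\nu=\kk=(1,1)$, which is the case of rank two and four punctures. If the root is $(0,1,2,1,0)$, then the other path is constant of height $0$ or $1$. This contributes $1+t$. Otherwise both paths have height $0$, and each moves up once and down once. The crossing number receives $1$ if the root goes up first, and $1$ if it goes down last. The four possibilities contribute $(1+q)+1+1+0$. The total is $q+t+4$, the known answer for the Fricke cubic surface. In the same way, $\kk=(2,1)$ gives $q+t+3$, and $\kk=(1,1,1)$ gives $q^2+qt+t^2+5q+5t+11$.
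\end{example}

\section{Traces and path expansions}\label{sec:trace}

From now on $X=x_1+\dots+x_\ell$ and $Y=y_1+\dots+y_{\ell'}$. Rational functions are expanded in powers of $t$ over the field $F=\QQ(q)$.

\subsection{Expectations}

For a function $f$ on partitions, put
\[
\EE f=\Exp\Big[\frac{XY}{M}\Big]\sum_\la f(\la)\,\frac{\tilde H_\la[X]\tilde H_\la[Y]}{w_\la}.
\]
Let $A=A_\la=\sum_{i\ge1}q^{\la_i}t^{i-1}$, so that $-B_\la=A/(1-q)-1/M$. Let $V=v_1+\dots+v_r$, and define
\[
Z=\EE\,\Exp\Big[\frac{VA}{1-q}\Big]=\sum_{\kk\in\N^r}v^{\kk}\ \EE\, h_{\kk}\Big[\frac{A}{1-q}\Big].
\]
By \eqref{eq:classical}, we have $\HH[X,Y,1-v_1,\dots,1-v_r]=XY+V-M\Log Z$. Moreover, $f[1-v]=\sum_k(-v)^k\langle f,h_{n-k}e_k\rangle$ for every symmetric function $f$ of degree $n$.

Write $Z=Z_0+v_rZ_1+O(v_r^2)$. The coefficient of $v_r$ in $\Log Z=\sum_{d\geq 1}\frac{\text{M\"ob}(d)}{d}\,p_d[\log Z]$ comes from $d=1$ only, so it equals $Z_1/Z_0$. Hence, for $k_r=1$ and $n\ge1$,
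\begin{equation}\label{eq:log}
\HH_{\mu,\nu,\kk}=(-1)^{m-1}\big[x^\mu y^\nu v_1^{k_1}\cdots v_{r-1}^{k_{r-1}}\big]\ \frac{MZ_1}{Z_0}.
\end{equation}

We use one result on Macdonald operators. A composition $\alpha$ of $m$ cuts $\{1,\dots,m\}$ into consecutive blocks. We write $i\sim j$ if $i$ and $j$ lie in the same block, and $i\prec j$ if $i$ lies in an earlier block than $j$. Put $\alpha!=\prod_i\alpha_i!$, $d_\alpha=\sum_i\binom{\alpha_i}{2}$, and
\begin{gather*}
\Phi(z)=\prod_{i=1}^m\ \prod_{s=1}^{\ell}(1+x_sz_i)\prod_{s=1}^{\ell'}(1+y_s/z_i),\\
\Delta_\alpha(z)=\prod_{i\sim j,\ i\neq j}(1-z_i/z_j)\prod_{i\prec j}\frac{1-z_i/z_j}{1-qz_i/z_j},\qquad
K_\alpha(z,u)=\prod_{i\sim j}\frac1{1-z_i/u_j}\prod_{i\prec j}\frac{1-qz_i/u_j}{1-z_i/u_j}.
\end{gather*}
Here $\Delta_\alpha$ is expanded in powers of $z_i/z_j$ for $i\prec j$, and $K_\alpha$ in powers of $z$. We denote the constant term by $\CT$.

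\begin{theorem}[Borodin, Corwin, Gorin and Shakirov~\cite{BCGS}]\label{thm:BCGS}
For every composition $\alpha$ of $m$,
\[
\EE\, e_\alpha[A]=\frac{t^{d_\alpha}}{\alpha!}\CT\big(\Phi(z)\,\Delta_\alpha(z)\,K_\alpha(tz,z)\big).
\]
\end{theorem}

This is \cite[Theorem 1.1]{BCGS} in our normalization. Take there the Macdonald parameters $(q^{-1},t)$, the alphabets $A^1=-X/(1-t)$ and $B^N=-Y/(q(1-t))$, and all other alphabets empty. The resulting measure is the one defining $\EE$, because $\tilde H_\la[X]$ is proportional to $P_\la[-X/(1-t);q^{-1},t]$ and the two Cauchy sums agree. The factors $\mathrm W$ of~\cite{BCGS}, which link distinct levels, give the products over $i\prec j$. To obtain the form above, evaluate the Cauchy determinants, reverse the order of the levels, and replace $z$ by $-z$.

\subsection{The polynomial representation}

Let $R=F[z_1^{\pm1},\dots,z_m^{\pm1}]$. The Hecke algebra $H$ of $S_m$, with the relation $(T_i-q)(T_i+1)=0$, acts on $R$ by the Demazure--Lusztig operators
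\[
T_i=q+\frac{qz_i-z_{i+1}}{z_i-z_{i+1}}\,(s_i-1).
\]
The operator $T_i$ commutes with multiplication by $s_i$-invariant elements. It satisfies $T_i1=q$ and $T_iz_i=z_{i+1}$, and it preserves both $F[z]$ and $F[z^{-1}]$.

Let $a\in\mathbb Z^m$ be weakly decreasing. For a rearrangement $b=wa$, with $w$ as short as possible, put $E_b=T_wz^a$. Then
\begin{equation}\label{eq:T}
T_iE_b=\begin{cases}E_{s_ib}&\text{if } b_i>b_{i+1},\\ qE_b&\text{if } b_i=b_{i+1},\\ qE_{s_ib}+(q-1)E_b&\text{if } b_i<b_{i+1}.\end{cases}
\end{equation}
At $q=1$ we have $E_b=z^b$. Also, $E_b$ is homogeneous and all its exponents lie between $\min b$ and $\max b$. Therefore the $E_b$ form a basis of $R$, and those with $b\in\N^m$ form a basis of $R_+=F[z]$. The remaining ones span an $H$-submodule $R_-$. We denote by $\PP$ the projection onto $R_+$ along $R_-$, which commutes with $H$.

The following Pieri rule is a form of the one underlying LLT polynomials~\cite{LT,BHMPS}.

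\begin{lemma}\label{lem:pieri}
We have $e_k(z^{\pm1})E_a=\sum_b q^{d(a,b)}E_b$. The sum runs over $b=a\pm\mathbf 1_S$ with $|S|=k$, and
\[
d(a,b)=\#\{i<j:\ a_j=a_i+1,\ b_j=b_i\}.
\]
\end{lemma}

\begin{proof}
Since $e_k(z^{-1})=e_{m-k}(z)/e_m(z)$ and $e_m(z)E_a=E_{a+(1^m)}$, it suffices to treat $e_k(z)$.

Let $a$ be weakly decreasing, so that $d(a,b)=0$. Each $b$ is obtained from its decreasing rearrangement by transpositions $s_i$ applied to vectors $c$ with $c_i=c_{i+1}+1$. For such vectors $T_iz^c=z^{s_ic}$. Hence $E_b=z^b$, and the formula holds for $a$.

Now suppose that it holds for some $a$ with $a_i>a_{i+1}$, and apply $T_i$. Every $b$ in the sum has $b_i\ge b_{i+1}$. If $b_i>b_{i+1}$, then $T_iE_b=E_{s_ib}$ and $d(s_ia,s_ib)=d(a,b)$. If $b_i=b_{i+1}$, then $T_iE_b=qE_{s_ib}$ and $d(s_ia,s_ib)=d(a,b)+1$. So the formula holds for $s_ia$.
\end{proof}

\subsection{The trace formula}

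Let $\Phi_0$ be the part of $\Phi$ of degree zero in $z$, and let $t^{\deg}$ act by $t^d$ in degree $d$. The operator
\[
\OO=t^{\deg}\,\PP\,\Phi_0
\]
on $R_+$ commutes with $H$ and preserves the homogeneous components. These are finite-dimensional, so the traces below are well-defined power series in $t$.

The algebra $H$ is split semisimple, and its branching rules are those of $S_m$. We denote its simple modules by $S^\theta$, where $T_i$ acts on $S^{(m)}$ by $q$.

\begin{theorem}\label{thm:trace}
For every partition $\theta$ of $m$,
\[
\EE\, s_\theta[A]=\tr\big(\OO\mid \Hom_H(S^\theta,R_+)\big).
\]
\end{theorem}

\begin{proof}
For an $H$-module $L$, let $L^\alpha$ be the subspace on which $T_i=-1$ whenever $i\sim i+1$. We have $\dim (S^\theta)^\alpha=K_{\theta'\alpha}$ and $e_\alpha=\sum_\theta K_{\theta'\alpha}s_\theta$, where $K_{\theta'\alpha}$ is a Kostka number. Since the Kostka matrix is invertible, it suffices to prove that
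\begin{equation}\label{eq:sign}
\EE\, e_\alpha[A]=\tr(\OO\mid R_+^\alpha)\qquad\text{for all }\alpha.
\end{equation}

\emph{Step 1: the subspaces.} Put $\delta=\prod_{i<j,\,i\sim j}(z_j-qz_i)$. The equation $T_if=-f$ says that $f/(z_{i+1}-qz_i)$ is $s_i$-invariant. Thus $f\in R^\alpha$ if and only if $f/\delta$ is invariant under the Young subgroup $S_\alpha$. An invariant fraction with denominator $\delta$ has no poles along $z_j=qz_i$, by symmetry. Hence $R^\alpha=\delta R^{S_\alpha}$ and $R_+^\alpha=\delta R_+^{S_\alpha}$. We also have $R^\alpha=R_+^\alpha\oplus R_-^\alpha$.

\emph{Step 2: orthogonality.} Consider the bilinear form $(f,g)=\CT(fg\Delta)$ on $R$, where $\Delta=\Delta_{(1^m)}$. We have
\[
((T_i-q)f,g)=\CT\big((s_if-f)\,g\,\Delta'\big),
\]
where $\Delta'$ is $\Delta$ without its factor indexed by $(i,i+1)$. Since $\Delta'$ is $s_i$-invariant, $T_i$ is self-adjoint.

Let $g\in F[z^{-1}]$, and let $a$ be weakly decreasing with $a_m<0$. Then $z^ag\Delta$ contains only negative powers of $z_m$, so $(z^a,g)=0$. These monomials $z^a$ generate $R_-$ over $H$, and $F[z^{-1}]$ is $H$-stable. Therefore
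\begin{equation}\label{eq:orth}
(R_-,F[z^{-1}])=0 .
\end{equation}

\emph{Step 3: a kernel for $\PP$.} For $f\in R^{S_\alpha}$, define
\[
(\mathcal Kf)(z)=\frac1{\alpha!}\CT_u\big(f(u)\,\Delta_\alpha(u)\,K_\alpha(z,u)\big).
\]
We claim that $\PP(\delta f)=\delta\,\mathcal Kf$. By Step 1, there are two cases to check.

Suppose that $f$ is a polynomial, and take first the constant term in the variables $u_i$ of the first block $I$. They occur in
\[
\frac{\prod_{i\ne j\in I}(1-u_i/u_j)}{\prod_{i,j\in I}(1-z_i/u_j)},
\]
multiplied by a symmetric power series in these variables. By the Cauchy identity and the orthogonality of Schur polynomials, the constant term is $\alpha_1!$ times this series evaluated at $u_i=z_i$ for $i\in I$. After this substitution, the factors of $\Delta_\alpha$ indexed by $i\in I$ and $j\notin I$ cancel the corresponding factors of $K_\alpha$. Repeating the argument for the other blocks gives $\mathcal Kf=f$.

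Suppose that $\delta f\in R_-$. Put $\bar\delta=\prod_{i<j,\,i\sim j}(z_j^{-1}-z_i^{-1})$, so that $\delta\bar\delta\Delta=\Delta_\alpha$. By \eqref{eq:orth}, $\CT(fg\Delta_\alpha)=(\delta f,\bar\delta g)=0$ for all $g\in F[z^{-1}]$. The coefficients of $K_\alpha(z,u)$ lie in $F[u^{-1}]$, so $\mathcal Kf=0$. This proves the claim.

\emph{Step 4: the trace.} Write $K_\alpha(z,u)=\sum_jf_j(z)g_j(u)$, where $(f_j)$ is a homogeneous basis of $R_+^{S_\alpha}$. The degree of $\delta$ is $d_\alpha$, so Step 3 gives
\[
\tr(\OO\mid R_+^\alpha)=\frac{t^{d_\alpha}}{\alpha!}\sum_jt^{\deg f_j}\CT(\Phi_0f_j\Delta_\alpha g_j)
=\frac{t^{d_\alpha}}{\alpha!}\CT\big(\Phi\,\Delta_\alpha\,K_\alpha(tz,z)\big).
\]
By Theorem~\ref{thm:BCGS}, this is \eqref{eq:sign}.
\end{proof}

\subsection{Expansion in paths}

For a multiset $P$ of colored paths, let $\wt(P)$ be the product of their weights. Let $v^P$ be the product of the variables $v_i$ given by their colors, and let $m_p(P)$ be the multiplicity of $p$ in $P$.

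\begin{theorem}\label{thm:paths}
We have
\[
Z=\sum_P\frac{q^{e(P)}\,v^P\wt(P)}{\prod_p(q;q)_{m_p(P)}},
\]
where the sum runs over all finite multisets of colored paths.
\end{theorem}

\begin{proof}
Fix $\kk\in\N^r$ with sum $m$, and let $H_\kk\subset H$ be the corresponding parabolic subalgebra. Its simple modules $S^{\vec\theta}$, with characters $\chi^{\vec\theta}$, are indexed by tuples of partitions $\theta^i\vdash k_i$. Put $g_{\vec\theta}=\prod_is_{\theta^i}[1/(1-q)]$. By the Cauchy identity, the Littlewood--Richardson rule and Theorem~\ref{thm:trace},
\begin{equation}\label{eq:isotypic}
\EE\, h_\kk\Big[\frac A{1-q}\Big]=\sum_{\vec\theta}g_{\vec\theta}\ \tr\big(\OO\mid\Hom_{H_\kk}(S^{\vec\theta},R_+)\big).
\end{equation}
The hook formula for the Schur elements of $H$ (see~\cite[Section 10.5]{GP}) says that
\[
\tau=(1-q)^m\sum_{\vec\theta}g_{\vec\theta}\,\chi^{\vec\theta}
\]
is the canonical trace on $H_\kk$, that is, $\tau(1)=1$ and $\tau(T_w)=0$ for $w\ne1$.

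We call $a\in\N^m$ \emph{sorted} if it is weakly decreasing on each block of $\kk$. Its stabilizer $W_a$ in $S_\kk$ is then a Young subgroup. For a Young subgroup $W$, we write $W(q)$ for its length generating function. By \eqref{eq:T}, $R_+$ is the direct sum, over sorted $a$, of the modules
\[
H_\kk E_a\cong H_\kk\iota_a,\qquad \iota_a=W_a(q)^{-1}\sum_{w\in W_a}T_w .
\]
The diagonal block of $\OO$ on such a summand is right multiplication by an element $y\in\iota_aH_\kk\iota_a$. It contributes $\chi^{\vec\theta}(y)$ to the trace in \eqref{eq:isotypic}. Write $y=\sum_wc_wT_w\iota_a$, summing over the shortest representatives of $S_\kk/W_a$. Then $\tau(y)=c_1/W_a(q)$, and $c_1$ is the coefficient of $E_a$ in $\OO E_a$. We obtain
\begin{equation}\label{eq:diag}
\EE\, h_\kk\Big[\frac A{1-q}\Big]=\frac1{(1-q)^m}\sum_{a\text{ sorted}}\frac{t^{|a|}}{W_a(q)}\,[E_a](\Phi E_a).
\end{equation}

It remains to absorb the factor $W_a(q)$. Factor $\Phi=\Phi_1\cdots\Phi_N$, with one factor for each of the variables $x_1,\dots,x_\ell,y_1,\dots,y_{\ell'}$, in this order. By Lemma~\ref{lem:pieri}, $\Phi_sE_b=\sum_{b'}\omega_s(b,b')E_{b'}$. Here $\omega_s(b,b')$ is $q^{d(b,b')}$ times the $s$-th variable raised to the number of coordinates that change.

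Fix a sorted $a$, and put $\phi_s(f)=[E_a](\Phi_N\cdots\Phi_{s+1}f)$. The $\Phi_s$ commute with $H$, so \eqref{eq:T} gives $\phi_s(T_if)=q\phi_s(f)$ for all $s_i\in W_a$. Let $W\subset W_a$ be a Young subgroup that fixes $b$. Then $\omega_s(b,b')$ is constant on the $W$-orbit of $b'$. Choose in each orbit the vector $b'$ that is weakly decreasing on the blocks of $W$, and let $W'$ be its stabilizer in $W$. The sum of $\phi_s(E_{b''})$ over the orbit is $\phi_s(E_{b'})W(q)/W'(q)$, so
\[
\frac{\phi_{s-1}(E_b)}{W(q)}=\sum_{b'}\omega_s(b,b')\,\frac{\phi_s(E_{b'})}{W'(q)}.
\]

Apply this for $s=1,\dots,N$, starting from $b=a$ and $W=W_a$. The coordinates of the successive vectors trace $m$ paths, and these are closed because $\phi_N=[E_a]$. Give color $i$ to the paths in the $i$-th block of $\kk$. The choice of representatives means exactly that the colored paths are listed in the order of Section~\ref{sec:def}. So each multiset $P$ with the starting vector $a$ occurs once, and the exponents $d(b,b')$ add up to $e(P)$. The last subgroup permutes identical colored paths, and its length generating function is $(1-q)^{-m}\prod_p(q;q)_{m_p(P)}$. Substituting into \eqref{eq:diag} finishes the proof.
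\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For a path $\rho$ of color $r$, put
\[
Z_\rho=\sum_P\frac{q^{e(P)+e(\rho,P)}\,v^P\wt(P)}{\prod_p(q;q)_{m_p(P)}},
\]
where $P$ uses only the colors less than $r$. Theorem~\ref{thm:paths} gives $(1-q)Z_1=\sum_\rho\wt(\rho)Z_\rho$.

\emph{Rotation.} The series $Z$ is symmetric in $v_1,\dots,v_r$. So we obtain a second formula for $(1-q)Z_1$ by placing the color $r$ first in the order. In that order, the crossing number of $\rho$ and $p$ counts the steps at which $p-\rho$ passes from $1$ to $0$. Since the paths are closed, this is also the number of steps at which $p-\rho$ passes from $0$ to $1$. The latter is the crossing number of $p$ and $\rho+1$ in the original order. Therefore $t(1-q)Z_1=\sum_\rho\wt(\rho+1)Z_{\rho+1}$, and subtraction gives
\begin{equation}\label{eq:root}
MZ_1=\sum_{\rho:\ \rho_0=0}\wt(\rho)\,Z_\rho .
\end{equation}

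\emph{Burning.} Replace each $v_i$ by $-v_i$. The coefficient of a monomial in $x,y,v,t$ in $Z_0$ or $Z_\rho$ is a finite sum of rational functions of $q$. We expand them in powers of $q^{-1}$, using
\[
\frac{(-1)^j}{(q;q)_j}=\sum_{1\le c_1<\dots<c_j}q^{-c_1-\dots-c_j}.
\]
For a finite set $Q$ of marked paths, let $c(Q)$ be the sum of the marks. Then
\[
Z_0(-v)=\sum_Qq^{e(Q)-c(Q)}v^Q\wt(Q),\qquad Z_\rho(-v)=\sum_Qq^{e(Q\cup\rho)-c(Q)}v^Q\wt(Q),
\]
where $Q$ runs over the finite sets of marked paths of colors less than $r$.

Fix $\rho$ of height $0$. Call a set $C$ \emph{burnt} if $C\cup\rho$ is a parking system. A union of two burnt sets is burnt, so every $Q$ has a largest burnt subset $C$. By maximality, every $(p,c)\in Q\setminus C$ satisfies
\begin{equation}\label{eq:unburnt}
c>e(p,C\cup\rho).
\end{equation}
Conversely, let $C$ be burnt, and let $D$ be a finite set of marked paths satisfying \eqref{eq:unburnt}. No element of $C$ satisfies \eqref{eq:unburnt}, so $D$ is disjoint from $C$. Moreover, $C$ is the largest burnt subset of $C\cup D$, since the first element of $D$ in a listing would violate \eqref{eq:unburnt}.

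Subtracting $e(p,C\cup\rho)$ from the mark of each $(p,c)\in D$ turns $D$ into an arbitrary finite set $Q'$. We have found a bijection $Q\mapsto(C,Q')$, and it satisfies
\[
e(Q\cup\rho)-c(Q)=\lev(C\cup\rho)+e(Q')-c(Q').
\]
Consequently
\[
\frac{Z_\rho(-v)}{Z_0(-v)}=\sum_{C\text{ burnt}}q^{\lev(C\cup\rho)}\,v^C\wt(C).
\]
Together with \eqref{eq:root} and \eqref{eq:log}, this proves the theorem. \qed

\section{Expansion in LLT cumulants}\label{sec:cum}

\subsection{Tutte polynomials}

Let $\kk=(1^m)$. We consider tuples $P=(p^1,\dots,p^m)$ of paths, where $p^i$ has color $i$. The \emph{crossing graph} $G_P$ is the multigraph on $\{1,\dots,m\}$ with $e(p^i,p^j)$ edges between $i$ and $j$. For a disconnected graph $G$, we interpret $\Tu_G(1,q)$ as $0$.

\begin{corollary}\label{cor:tutte}
We have
\[
\HH_{\mu,\nu,(1^m)}(q,t)=\sum_P t^{\,p^1_0+\dots+p^m_0}\ \Tu_{G_P}(1,q),
\]
where $p^m_0=0$, exactly $\mu_s$ paths move at time $s$, and exactly $\nu_s$ paths move at time $\ell+s$.
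\end{corollary}

\begin{proof}
The condition of Definition~\ref{def:parking} says that the numbers $c_j-1$ form a $G_P$-parking function with root $m$. For a connected graph $G$ with $e$ edges and $m$ vertices, the sum of $q^{e-m+1-|f|}$ over all $G$-parking functions $f$ is $\Tu_G(1,q)$; see~\cite{Mer,PS}.
\end{proof}

Let $\mathcal M$ be the generic character variety of the sphere with semisimple monodromies of types $\mu,\nu$ and $m$ copies of $(n-1,1)$, and let $d$ be its dimension. By~\cite{Mel2}, the Poincaré polynomial of $\mathcal M$ is $s^d\,\HH_{\mu,\nu,(1^m)}(s^{-2},1)$. So $\dim H^{d-2j}(\mathcal M)$ is the number of parking systems of level $j$. By~\cite{HLRV2}, the parking systems of height zero give the Kac polynomial of the associated star-shaped quiver. The conjecture of~\cite{HLRV1} for $\mathcal M$ now says that level and height together give the mixed Hodge numbers.

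\subsection{Cumulants}

Following~\cite{DK}, the $q$-partial cumulant of a family $\mathbf u=(u_I)$, indexed by the subsets of $\{1,\dots,m\}$, is
\[
\kappa^{(q)}(\mathbf u)=(q-1)^{1-m}\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}u_I ,
\]
where $\pi$ runs over the set-partitions of $\{1,\dots,m\}$. If $u_I=q^{e_I}$, where $e_I$ counts the edges of a multigraph $G$ inside $I$, then $\kappa^{(q)}(\mathbf u)=\Tu_G(1,q)$; see~\cite{Dol,DK}.

For $a,b\in\N^m$ with $a_i\le b_i$, consider the tuple of vertical strips
\[
\sh=\big((1^{b_1})/(1^{a_1}),\dots,(1^{b_m})/(1^{a_m})\big),
\]
and let $\sh^I$ be its sub-tuple indexed by $I$. The cell in row $h+1$ of the $i$-th strip has \emph{position} $h-i/m$. A cell \emph{attacks} the cells whose position is smaller than its own by less than $1$. An \emph{inversion} of a semistandard filling $T$ is a pair in which $\square$ attacks $\square'$ and $T(\square)>T(\square')$. The polynomial $\LLT(\sh)$ is the generating function of the fillings with weight $q^{\inv(T)-\min\inv}$.

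Let $\delta_I$ be the number of pairs $i<j$ in $I$ for which exactly one of the inequalities $a_i<a_j$ and $b_i<b_j$ holds. We define the family $\mathbf u^{a,b}$ by
\[
u_I^{a,b}=q^{\delta_I}\,\LLT(\sh^I)[X]\ \LLT(\sh^I)[Y].
\]

\begin{theorem}\label{thm:LLT}
We have
\[
\HH_{\mu,\nu,(1^m)}(q,t)=[x^\mu y^\nu]\sum_{a\le b,\ a_m=0}t^{|a|}\,\kappa^{(q)}(\mathbf u^{a,b}).
\]
\end{theorem}

\begin{proof}
Consider the tuples $P$ with $p^i_0=a_i$ and $p^i_\ell=b_i$. The times of the upward moves form a semistandard filling $T$ of $\sh$. The times of the downward moves, read backwards, form a second filling $T'$. This is a bijection. Draw $p^i$ lowered by $i/m$, and let $\operatorname{cr}(T)$ be the number of crossings up to time $\ell$. Then $2e(P)=\operatorname{cr}(T)+\operatorname{cr}(T')$.

Fix a move $\square$ of one path, and fix another path. The move passes exactly one level at which the other path could rest. Suppose that this level is within the range of the other path. Let $\square^-$ and $\square^+$ be the moves by which it reaches and leaves that level. The move $\square$ produces a crossing if and only if $T(\square^-)<T(\square)<T(\square^+)$, where an inequality involving a missing move counts as true. Since $T(\square^-)<T(\square^+)$, the indicator of this event is
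\[
[T(\square^-)<T(\square)]+[T(\square)<T(\square^+)]-1 .
\]
Each attacking pair occurs in exactly two such brackets. Hence $\operatorname{cr}(T)-2\inv(T)$ does not depend on $T$.

A pair of paths counted by $\delta=\delta_{\{1,\dots,m\}}$ must cross at least once. If every path makes its moves as early as possible, then all the differences are monotone and there are no other crossings. Thus the minimum of $\operatorname{cr}$ is $\delta$, and $\operatorname{cr}(T)=\delta+2(\inv(T)-\min\inv)$.

The same holds for every sub-tuple. As LLT polynomials are symmetric, we conclude that $u_I^{a,b}$ is the generating function of the tuples $(p^i)_{i\in I}$ with weight $q^{e_I}$ and their monomials in $x$ and $y$. Taking cumulants, we see that $t^{|a|}\kappa^{(q)}(\mathbf u^{a,b})=\sum_P\wt(P)\Tu_{G_P}(1,q)$. It remains to apply Corollary~\ref{cor:tutte}.
\end{proof}

\subsection{Middle convolution}

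For simple punctures, the following operation is the reflection at the central vertex of the star-shaped quiver.

\begin{corollary}\label{cor:mc}
Suppose that $k_r=1$ and $\mu_1,\nu_1\le m$, and that $n+m-\mu_1-\nu_1\ge1$. Put $\mu^*=(m-\nu_1,\mu_2,\dots)$ and $\nu^*=(m-\mu_1,\nu_2,\dots)$. Then $\HH_{\mu,\nu,\kk}=\HH_{\mu^*,\nu^*,\kk}$.
\end{corollary}

\begin{proof}
We have $(1+x_1z)(1+y_1/z)=x_1y_1(1+z/y_1)(1+1/(x_1z))$. By \eqref{eq:diag}, $Z$ is therefore invariant under the substitution $(x_1,y_1,v_i)\mapsto(1/y_1,1/x_1,x_1y_1v_i)$. Now compare coefficients in \eqref{eq:log}.
\end{proof}

\section{Concluding remarks and questions}\label{sec:end}

Our graphs describe coefficients of monomials. Dołęga and Kowalski~\cite[Section 4]{DK} asked whether graphs also describe Schur coefficients, in the following sense. Given an $m$-tuple $\sh$ of skew shapes and a partition $\la$, is there a family $\mathcal G$ of multigraphs on $\{1,\dots,m\}$ such that
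\begin{equation}\label{eq:DK}
[s_\la]\prod_{I\in\pi}\LLT(\sh^I)=\sum_{G\in\mathcal G}q^{\sum_{I\in\pi}e_I(G)}
\end{equation}
for every set-partition $\pi$? A positive answer would imply their conjecture that LLT cumulants are Schur positive. Haglund and Tewari~\cite[Remark 7.5]{HT} observed that the family proposed in~\cite{DK} for complete graphs fails when $m=4$. For $m=6$, no family works.

\begin{proposition}\label{prop:no}
Let $\sh$ consist of six single boxes of the same content, and let $\la=(3,3)$. Then no family of multigraphs satisfies \eqref{eq:DK}.
\end{proposition}

\begin{proof}
For $j$ single boxes, the LLT polynomial is $\sum_{\theta\vdash j}f^\theta(q)s_\theta$, where $f^\theta(q)$ counts standard tableaux by their major index. Let $\pi$ have one block $I$ of size $j$, and let all its other blocks be singletons. The left-hand side of \eqref{eq:DK} is then as follows:
\[
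\begin{array}{c|l@{\qquad\quad}c|l}
j=1&5& j=4&q+2q^2+q^3+q^4\\
j=2&3+2q& j=5&q^2+q^3+q^4+q^5+q^6\\
j=3&1+2q+2q^2& j=6&q^3+q^5+q^6+q^7+q^9 .
\end{array}
\]
Thus $\mathcal G$ consists of five simple triangle-free graphs, with $3,5,6,7$ and $9$ edges. By Mantel's theorem, the last one is $K_{3,3}$. By the case $j=4$, each set of four vertices spans a $4$-cycle in exactly one of the graphs, so there are $15$ such cycles in total. Nine of them lie in $K_{3,3}$.

Any five vertices span six edges in $K_{3,3}$. By the case $j=5$, they span at most five edges in each of the other graphs. Two $4$-cycles in one of these graphs therefore share only two vertices, and at most one edge. So two such cycles need seven edges, and three need nine. The other four graphs thus contain at most $0+1+1+2=4$ cycles of length four, whereas six are required.
\end{proof}

This says nothing against the Schur positivity conjecture itself, which we do not address here. We finish with two questions about Theorem~\ref{thm:main}.

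\begin{problem}\label{prob}
Extend Theorem~\ref{thm:main} to three or more arbitrary punctures.
\end{problem}

For $|\la|=n$, every coefficient of $\tilde H_\la$ is the value at $A_\la$ of a symmetric function. So Theorem~\ref{thm:paths} gives a formula for any number of punctures, but one with signs, and we do not know how to cancel them.

\begin{problem}
Find an involution on the parking systems of a given type that exchanges level and height.
\end{problem}

Such an involution exists, because $\HH$ is symmetric in $q$ and $t$. For the two statistics of Definition~\ref{def:parking}, this symmetry is far from evident.

\begin{thebibliography}{99}

\bibitem{AMRV} T.~Abdelgadir, A.~Mellit and F.~Rodriguez Villegas, \emph{The Tutte polynomial and toric Nakajima quiver varieties}, arXiv:1910.01633.

\bibitem{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi \textbf{11} (2023).

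\bibitem{BCGS} A.~Borodin, I.~Corwin, V.~Gorin and S.~Shakirov, \emph{Observables of Macdonald processes}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1306.0659.

\bibitem{CM} E.~Carlsson and A.~Mellit, \emph{A combinatorial formula for the nabla operator}, arXiv:2012.01627.

\bibitem{Dhar} D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990).

\bibitem{Dol} M.~Dołęga, \emph{Macdonald cumulants, $G$-inversion polynomials and $G$-parking functions}, European J. Combin. \textbf{75} (2019).

\bibitem{DK} M.~Dołęga and M.~Kowalski, \emph{LLT cumulants and graph coloring}, arXiv:2112.12676.

\bibitem{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

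\bibitem{GLRV} P.~Gunnells, E.~Letellier and F.~Rodriguez Villegas, \emph{Torus orbits on homogeneous varieties and Kac polynomials of quivers}, arXiv:1309.0545.

\bibitem{HT} J.~Haglund and V.~Tewari, \emph{Theta operators at $t=1$, Macdonald cumulants, and LLT positivity}, arXiv:2609.29957.

\bibitem{HLRV1} T.~Hausel, E.~Letellier and F.~Rodriguez Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).

\bibitem{HLRV2} T.~Hausel, E.~Letellier and F.~Rodriguez Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. \textbf{234} (2013).

\bibitem{HMW} T.~Hausel, M.~Mereb and M.~L.~Wong, \emph{Arithmetic and representation theory of wild character varieties}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{HW} J.~He and M.~Wheeler, \emph{Periodic $q$-Whittaker and Hall--Littlewood processes}, arXiv:2310.03527.

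\bibitem{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, \emph{Identity between restricted Cauchy sums for the $q$-Whittaker and skew Schur polynomials}, SIGMA \textbf{20} (2024).

\bibitem{KO} D.~Kim and J.~Oh, \emph{The elliptic Hall algebra and the combinatorics of affine Springer fibers}, arXiv:2611.14177.

\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997).

\bibitem{LT} B.~Leclerc and J.-Y.~Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000).

\bibitem{Let} E.~Letellier, \emph{Character varieties with Zariski closures of $GL_n$-conjugacy classes at punctures}, Selecta Math. \textbf{21} (2015).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Mel1} A.~Mellit, \emph{Integrality of Hausel--Letellier--Villegas kernels}, Duke Math. J. \textbf{167} (2018).

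\bibitem{Mel2} A.~Mellit, \emph{Poincaré polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

\bibitem{Mer} C.~Merino López, \emph{Chip firing and the Tutte polynomial}, Ann. Comb. \textbf{1} (1997).

\bibitem{PS} A.~Postnikov and B.~Shapiro, \emph{Trees, parking functions, syzygies, and deformations of monomial ideals}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\end{thebibliography}

\end{document}
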